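\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\gT}{\Theta}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\fb}{{\mathfrak{b}}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dv}{div}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{cor}[lma]{Corollary}

\theoremstyle{definition}
\newtheorem{prd}[lma]{Proposition-Definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmr}[lma]{Remark}
\newtheorem{ntt}[lma]{Notation}
\newtheorem{exm}[lma]{Example}
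\newtheorem{dsc}[lma]{}

\begin{document}

\title[An exponential Lefschetz theorem]
{An exponential Lefschetz theorem for theta functions on a general
abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a general principally polarized abelian variety of
large dimension $g$, any set of at most $e^{g/50}$ distinct points
imposes independent conditions on the theta functions of order three.
The same holds for the cube of a general polarization of any type.
For principal polarizations both the order three and the exponential
order of growth are optimal. We give three applications: a lower bound
linear in $g$ for the Seshadri constant at exponentially many
arbitrary points, the separation of smoothable schemes of exponential
length by a fixed multiple of the polarization, and an exponential
lower bound for the covering gonality of complete intersections.
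\end{abstract}

\maketitle

%
\section{Introduction}
%
By the theorem of Lefschetz, the theta functions of order three embed
a principally polarized abelian variety $(B,\gT)$ in projective space.
In particular any two points of $B$ have linearly independent images.
For three points this can fail in every dimension, since an elliptic
factor of $B$ is embedded as a plane cubic. In this paper we ask how
many points are always independent when $B$ is general in the moduli
space $\cA_g$. Bauer and Szemberg \cite{BS} proved that $m\gT$
separates any $m-1$ points, and their theorem was refined by Pareschi
and Popa \cite{PP} and by Caucci \cite{Ca}. For a principal
polarization these bounds are linear in $m$, and do not grow with $g$.

We show that the true answer is exponential in $g$, already for
$m=3$. For large $g$ there is a dense Zariski open subset of $\cA_g$
over which \emph{$3\gT$ separates every set of at most $e^{g/50}$
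points} (Theorem \ref{Tmain}). No assumption is made on the position
of the points. The bundle $3\gT$ has only $3^g$ independent sections,
and $2\gT$ does not separate $x$ from $-x$, so only the constant in
the exponent can be improved. The lower bound holds for polarizations
of every type.

Our starting point is the work of Grushevsky and Lehavi \cite{GL} on
degenerations of theta functions of order $m$, where the intersection
numbers are expressed through the degree of a test curve on a very
general abelian variety. Engel and Schreieder \cite{ES}, building on
the degenerations of higher torus rank studied in \cite{EGFS},
recently showed that this degree is exponentially large, and gave a
similar bound for subvarieties of every dimension. We convert these
bounds into a statement about theta functions.

The passage from degrees of subvarieties to separation of points goes
back to Angehrn and Siu \cite{AS}; recent results for many points are
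due to Chen, Church and Zhao \cite{CCZ} and to Han \cite{Han}. Applied
to $(B,\gT)$, their criteria need a multiple of $\gT$ which grows with
$g$. We use instead the method of Helmke \cite{He1,He2} and Ein
\cite{Ein}. It was applied to abelian varieties by Jiang \cite{Ji},
and its inductive step for several points is in Ghidelli and Lacini
\cite{GhL}. Our observation is that the product of primes in the
theorem of Engel and Schreieder compensates for Helmke's bound on the
multiplicity of a log canonical center, in all dimensions at once and
with an exponential factor to spare. The total cost of cutting the
centers down to a point then stays below $3\gT$.

As a first application we show that the Seshadri constant of $\gT$ at
any $e^{g/50}$ points is at least $g/120$. For one point, a bound
linear in $g$ (with a better constant) was proved by Lazarsfeld
\cite{La1}, using the lengths of periods. We then extend the main
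theorem to smoothable finite schemes, at the price of a larger fixed
multiple of $\gT$. Finally we obtain exponential lower bounds for the
covering gonality of complete intersections, and for the gonality of
every curve whose genus is at least three times its degree. We do not
obtain such a bound for the gonality of all curves; see Remark
\ref{Rlimits}.

All varieties below are complex and irreducible.

%
\section{Separation of points by adjoint bundles}\label{Ssep}
%
\begin{ntt}
In this section $X$ is a smooth projective variety of dimension $g$.
We write line bundles additively, and $\equiv$ denotes numerical
equivalence. For a real number $k\geq1$, a line bundle $M$
\emph{separates $k$ points} if the map $H^0(X,M)\to H^0(Z,M|_Z)$ is
surjective for every set $Z\subset X$ of at most $k$ distinct points.
We denote multiplier ideals by $\cJ$, and refer to \cite{La2},
Sections 9.4 and 9.5, for the Nadel vanishing theorem and the
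restriction theorem.
\end{ntt}

\subsection*{Minimal centers and deficits}
\begin{dfn}
Let $D$ be an effective $\BQ$-divisor on $X$. For a divisorial
valuation $v$ we denote by $a_D(v)=a_0(v)-v(D)$ its log discrepancy
with respect to $(X,D)$. The divisor $D$ is \emph{log canonical (lc)}
at $x$ if $a_D(v)\geq0$ whenever the center of $v$ contains $x$.

Assume that $D$ is lc at $x$. The \emph{lc centers at $x$} are the
centers containing $x$ of the valuations with $a_D(v)=0$; we count $X$
itself among them. There are finitely many, and one of them is
contained in all the others (\cite{Ka}, Proposition 1.5). We denote it
by $W_x(D)$. The \emph{deficit}, or local discrepancy, of $D$ at $x$
is
\[
  \df_x(D):=\min\{a_D(v)/v(\fm_x)\mid v\text{ has center }x\}\geq0.
\]
The minimum is attained by a divisor on any log resolution of
$(D,\fm_x)$. Equivalently, $\df_x(D)$ is the largest multiplicity at
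$x$ of an effective $\BQ$-divisor $G$ such that $D+G$ is lc at $x$.
Note that $\df_x(0)=g$.
\end{dfn}

\begin{thm}[Helmke \cite{He1,He2}; see also \cite{YZ}, Sections 2
and 3]\label{Thelmke}
Let $D$ be lc at $x$, let $W=W_x(D)$ have dimension $j\geq1$, and set
$i:=\lceil\df_x(D)\rceil$. Then $1\leq i\leq j$ and
\[
  \mult_xW\leq\binom{g-i}{j-i}.
\]
\end{thm}

\begin{dsc}
In the references $g$ is replaced by the embedding dimension of $W$ at
$x$, which gives a stronger bound. For $W=X$ the statement is clear.
The next lemma is also due to Helmke and Ein (see \cite{Ein}, Lemma
4.6). We include a proof, since we will apply it to one section at
many points simultaneously.
\end{dsc}

\begin{lma}\label{Ldrop}
Let $D$ be lc at $x$, and let $W=W_x(D)$ have positive dimension. Let
$0\neq f\in\fm_x^N+I_W\subset\cO_{X,x}$, and let $\lambda\geq0$ be a
rational number such that $D+\lambda\dv(f)$ is lc at $x$. Then
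\[
  \df_x(D+\lambda\dv(f))\leq\df_x(D)-\lambda N.
\]
\end{lma}
\begin{proof}
Set $b:=\df_x(D)$. It suffices to find a divisorial valuation $v$ with
center $x$ such that
\[
  a_D(v)=b\,v(\fm_x),\qquad v(I_W)\geq N\,v(\fm_x),
\]
since then $v(f)\geq Nv(\fm_x)$. If $W=X$, any valuation computing the
deficit will do. Assume then that $W\neq X$.

Let $\pi:Y\to X$ be a log resolution of $D$, $\fm_x$ and $I_W$, and
let $E$ run over the components of the resulting simple normal
crossing divisor. Shrinking $X$ we may assume that every $\pi(E)$
contains $x$. By the minimality of $W$, if $a_D(E)=0$ and
$\ord_EI_W>0$, then $\pi(E)=W$. Such an $E$ exists: $W$ is the image
of a stratum of the divisors with $a_D(E)=0$, and $I_W\cO_Y$ vanishes
along that stratum.

For a small rational $\delta>0$ let $\gamma$ be the largest number
such that
\[
  a'(E):=a_D(E)+\delta\ord_ED-\gamma\ord_EI_W\geq0
  \quad\text{for all }E.
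\]
Since $a_D(E)=0$ implies $\ord_ED>0$, we have $\gamma>0$, and
$\gamma\to0$ as $\delta\to0$. So for small $\delta$, every $E$ with
$a'(E)=0$ satisfies $a_D(E)=0$ and $\ord_EI_W>0$, and thus
$\pi(E)=W$. Let $b'$ be the minimum of $a'(E)/\ord_E\fm_x$ over the
$E$ with center $x$. For small $\delta$, every $E$ attaining this
minimum also satisfies $a_D(E)=b\ord_E\fm_x$.

Write $I_W\cO_Y=\cO_Y(-F_W)$ and $\fm_x\cO_Y=\cO_Y(-F_x)$, and define
$\Delta$ by
\[
  K_Y+\Delta=\pi^*(K_X+(1-\delta)D)+\gamma F_W+b'F_x.
\]
Then $\pi_*\Delta$ is effective and $-(K_Y+\Delta)$ is $\pi$-nef. The
coefficients of $\Delta$ are at most $1$. The components with
coefficient $1$ are of two kinds: those with $a'(E)=0$, and those
attaining the minimum $b'$. Both kinds occur, and all of them meet
$\pi^{-1}(x)$. By the connectedness theorem (\cite{KM}, Theorem 5.48)
their union is connected in a neighborhood of $\pi^{-1}(x)$. Hence
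some $E_1$ of the first kind meets some $E_2$ of the second kind.

Let $v$ be the monomial valuation at a generic point of $E_1\cap E_2$
with weight $N\ord_{E_2}\fm_x$ on $E_1$ and weight $1$ on $E_2$. Since
$a_D(E_1)=\ord_{E_1}\fm_x=0$, we have
$v(\fm_x)=\ord_{E_2}\fm_x$ and $a_D(v)=a_D(E_2)=b\,v(\fm_x)$. Since
$\ord_{E_1}I_W\geq1$, we have $v(I_W)\geq Nv(\fm_x)$.
\end{proof}

\subsection*{A numerical criterion}
\begin{prp}\label{Pcrit}
Let $L$ be an ample line bundle on $X$, let $k\geq1$, and let
$0<s_1\leq\cdots\leq s_g$ be rational numbers such that
\[
  (\square)\qquad L^j\cdot W>k\binom{g-i}{j-i}s_i^{\,j}
\]
for all $1\leq i\leq j\leq g$ and all subvarieties $W\subset X$ of
dimension $j$. Let $M$ be a line bundle such that $M-tL$ is nef for
some rational number
\[
  t>\frac1{s_1}+\cdots+\frac1{s_g}.
\]
Then $K_X+M$ separates $k$ points.
\end{prp}
\begin{proof}
Let $Z$ be a non-empty set of at most $k$ points. By induction on the
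cardinality of $Z$ it suffices to find a section of $K_X+M$ which is
non-zero at exactly one point of $Z$.

For $0\leq b\leq g$ set
\[
  F(b):=\int_0^b\frac{du}{s_{\lceil u\rceil}}.
\]
For an effective $\BQ$-divisor $D\equiv cL$, let $S(D)$ be the set of
points of $Z$ at which $D$ is lc. We call $D$ \emph{admissible} if
$S(D)\neq\emptyset$ and
\[
  c+F(\df_x(D))<t\qquad\text{for all }x\in S(D).
\]
The zero divisor is admissible, since $F(g)=\sum1/s_i$. Among the
admissible divisors choose $D$ for which
\[
  j:=\max_{x\in S(D)}\dim W_x(D)
\]
is as small as possible.

We first arrange that all the points of $S(D)$ have the same minimal
center. Let $W$ be one of the $W_x(D)$ of dimension $j$, and let
$S:=\{x\in S(D)\mid W_x(D)=W\}$. If $y\in S(D)\sm S$, then $W_y(D)$
contains no point $x\in S$. Otherwise it would be an lc center at $x$,
so it would contain $W$, and it would equal $W$ for dimension reasons.
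Thus for large $q$ there is a divisor $G\in|qL|$ which contains all
these $W_y(D)$ and misses $S$. For small $\epsilon>0$ the divisor
$D+\epsilon G$ agrees with $D$ near $S$, is not lc at the other points
of $Z$, and is admissible. We may therefore assume that $S(D)=S$.

Next we show that $j=0$. Assume that $j\geq1$, and for $x\in S$ set
$s(x):=s_{\lceil\df_x(D)\rceil}$. By Theorem \ref{Thelmke} and
$(\square)$,
\[
  \sum_{x\in S}s(x)^j\mult_xW<L^j\cdot W.
\]
For $q$ large and divisible, the dimension of $H^0(W,qL)$ is
$(L^j\cdot W)q^j/j!$, and the length of $\cO_{W,x}/\fm_x^{qs(x)}$ is
$(s(x)^j\mult_xW)q^j/j!$, both up to $O(q^{j-1})$. By Serre vanishing
there is thus a section $f\in H^0(X,qL)$ which does not vanish
identically on $W$, and which lies in $\fm_x^{qs(x)}+I_W$ at every
$x\in S$.

Set $H:=\dv(f)/q\equiv L$. For $x\in S$ let $\lambda_x$ be the largest
number such that $D+\lambda_xH$ is lc at $x$; it is finite as
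$f(x)=0$, and it is rational. Set $\lambda:=\max\lambda_x$ and
$D':=D+\lambda H$, so that
\[
  S(D')=\{x\in S\mid\lambda_x=\lambda\}\neq\emptyset.
\]
Let $x\in S(D')$. The variety $W$ is still an lc center of $D'$ at
$x$, and by the maximality of $\lambda_x$ another one is contained in
the support of $H$. Hence $\dim W_x(D')<j$. By Lemma \ref{Ldrop},
\[
  \df_x(D')\leq\df_x(D)-\lambda s(x).
\]
Since the $s_i$ are non-decreasing, the slope of $F$ on $[0,\df_x(D)]$
is at least $1/s(x)$. Therefore
\[
  c+\lambda+F(\df_x(D'))\leq c+F(\df_x(D))<t.
\]
So $D'$ is admissible, which contradicts the choice of $D$.

We now have $S=W=\{x\}$ and $c<t$. Choose $G\in|qL|$, for large $q$,
which passes through $x$ and contains no positive dimensional lc
center of $D$ at $x$. Set
\[
  D'':=(1-\delta)D+\eta G\equiv c''L,\qquad0<\delta\ll\eta\ll1,
\]
so that $c''<t$. Then $D''$ is not lc at $x$, since $\{x\}$ is an lc
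center of $D$ contained in $G$, and it is still not lc at the other
points of $Z$. On a log resolution of $D+G$, every divisor whose
center is positive dimensional and contains $x$ has $a_{D''}>0$. So
the scheme $Y$ defined by $\cJ(D'')$ contains $Z$, and has $x$ as an
isolated point. As $M-c''L$ is ample, Nadel vanishing shows that every
section of $K_X+M$ on $Y$ extends to $X$. We extend a section which is
a generator at $x$ and is zero on $Y\sm\{x\}$.
\end{proof}

%
\section{Theta functions on a general abelian variety}\label{Smain}
%
\subsection*{Degrees of subvarieties}
\begin{ntt}
We abbreviate ``principally polarized abelian variety'' to ppav. For
an integer $c\geq0$ we denote by $P_c$ the product of the primes
$p\leq(c+1)/2$. By the prime number theorem
\[
  \log P_c=c/2+o(g)\qquad\text{uniformly for }0\leq c\leq g,
  \text{ as }g\to\infty.
\]
\end{ntt}

\begin{thm}[Engel--Schreieder \cite{ES}, Theorem 1.1]\label{TES}
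Let $(B,\gT)$ be a very general ppav of dimension $g$, and let
$W\subset B$ be a subvariety of codimension $c$, with $1\leq c<g$.
Then the cohomology class of $W$ is $\mu\,\gT^c/c!$, where $\mu$ is a
positive integer divisible by $P_c$.
\end{thm}

\begin{prd}\label{Popen}
Let $\cU_g\subset\cA_g$ be the set of ppavs $(B,\gT)$ such that
\[
  (\triangle)\qquad\gT^j\cdot W\geq P_{g-j}\,\frac{g!}{(g-j)!}
\]
for all $1\leq j\leq g$ and all subvarieties $W\subset B$ of dimension
$j$. Then $\cU_g$ is Zariski open and dense.
\end{prd}
\begin{proof}
As $\gT^g=g!$, a very general ppav lies in $\cU_g$ by Theorem
\ref{TES}. Pass to a finite level cover of $\cA_g$ carrying a
universal family. For each $j$, the non-zero effective $j$-cycles in
the fibers whose degree is smaller than the right hand side of
$(\triangle)$ are parameterized by finitely many relative Chow
varieties. These are proper over the base, so the complement of
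$\cU_g$ is closed.
\end{proof}

\begin{dfn}\label{Dgood}
We call a polarized abelian variety $(A,L)$ \emph{good} if there are a
ppav $(B,\gT)\in\cU_g$ and an isogeny $\psi:A\to B$ with
$L\equiv\psi^*\gT$. Since $L^j\cdot W\geq\gT^j\cdot\psi(W)$, the
inequalities $(\triangle)$ then hold for $(A,L)$ as well.

Every ample class is the pullback of a principal polarization under an
isogeny, and such isogenies are parameterized by a common finite cover
of the two moduli spaces. So for each polarization type, the good
pairs contain a dense Zariski open subset of the moduli space. In
particular there are good pairs of every type defined over
$\overline{\BQ}$.
\end{dfn}

\subsection*{Theta functions of order at least three}
\begin{ntt}
For $0\leq i\leq j\leq g$ we divide the degree in $(\triangle)$ by the
binomial coefficient in $(\square)$, and set
\[
  R(i,j):=P_{g-j}\,\frac{g!}{(g-j)!}\bigg/\binom{g-i}{j-i}
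  =P_{g-j}\,\frac{g!\,(j-i)!}{(g-i)!}.
\]
For $0\leq\beta<1$ and $a>0$ we set
\[
  \kappa(\beta,a):=\frac12-\frac{\sqrt e}{a}
  +\beta\Big(\log a-\frac32\Big)-(1-\beta)\log(1-\beta).
\]
\end{ntt}

\begin{lma}\label{Lstirling}
Fix $\beta$, $a$, and a number $\kappa<\kappa(\beta,a)$. If $g$ is
large enough, then
\[
  R(i,j)>e^{\kappa g}\,(g/a)^j\qquad
  \text{for all }\beta g\leq i\leq j\leq g.
\]
\end{lma}
\begin{proof}
For $i<j$ we have $R(i+1,j)/R(i,j)=(g-i)/(j-i)\geq1$, so we may assume
that $i=\lceil\beta g\rceil$. Write $j=xg$ and $y:=x-\beta\geq0$. By
Stirling's formula and the prime number theorem we have, uniformly in
$j$ and with $0\log0=0$,
\[
  \begin{aligned}
  \frac1g\log\frac{R(i,j)}{(g/a)^j}
  =&\ \frac{1-x}2-x+x\log a+y\log y-(1-\beta)\log(1-\beta)+o(1)\\
  =&\ \kappa(\beta,a)+\frac{\sqrt e}a
     +y\Big(\log(ay)-\frac32\Big)+o(1).
  \end{aligned}
\]
The function $y(\log(ay)-3/2)$ attains its minimum on $y\geq0$ at
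$y=\sqrt e/a$, where its value is $-\sqrt e/a$.
\end{proof}

\begin{thm}\label{Tmain}
Let $(A,L)$ be a good polarized abelian variety of dimension $g$, for
example a ppav in $\cU_g$, and let $M$ be a line bundle on $A$.
\begin{enumerate}
\item\label{Ithree} There is an absolute constant $g_0$ such that if
  $g\geq g_0$ and $M-3L$ is nef, then $M$ separates $e^{g/50}$ points.
\item\label{Ihigher} Let $m\geq4$ be an integer, and let
  $0<\kappa<\frac12-\frac{\sqrt e}m$. There is a constant
  $g_0(m,\kappa)$ such that if $g\geq g_0(m,\kappa)$ and $M-mL$ is
  nef, then $M$ separates $e^{\kappa g}$ points.
\end{enumerate}
\end{thm}
\begin{proof}
We apply Proposition \ref{Pcrit} to $X=A$, where $K_A=0$. By
$(\triangle)$, condition $(\square)$ holds as soon as
$R(i,j)>k\,s_i^{\,j}$ for all $1\leq i\leq j\leq g$.

To prove (\ref{Ihigher}), choose a rational number $0<a<m$ such that
$\kappa<\kappa(0,a)=\frac12-\frac{\sqrt e}a$, and set $s_i:=g/a$ for
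all $i$. Then $\sum1/s_i=a<m$. For large $g$, Lemma \ref{Lstirling}
with $\beta=0$ gives $(\square)$ with $k=e^{\kappa g}$.

To prove (\ref{Ithree}) we use two values:
\[
  s_i:=\begin{cases}g/3.44&\text{if }i\leq g/4,\\
                    g/2.85&\text{if }i>g/4.\end{cases}
\]
The $s_i$ are non-decreasing, and
\[
  \sum_{i=1}^g\frac1{s_i}\leq\frac14\cdot3.44+\frac34\cdot2.85
  =2.9975<3.
\]
We have $\sqrt e<1.6488$, $\log2.85>1.047$ and $\log(4/3)>0.2876$.
Hence
\[
  \begin{aligned}
  \kappa(0,3.44)>&\ 0.5-0.4794>1/50,\\
  \kappa(1/4,2.85)>&\ 0.5-0.5786-0.1133+0.2157>1/50.
  \end{aligned}
\]
We apply Lemma \ref{Lstirling} with $(\beta,a)=(0,3.44)$ for
$i\leq g/4$, and with $(\beta,a)=(1/4,2.85)$ for $i>g/4$. For large
$g$ this gives $(\square)$ with $k=e^{g/50}$.
\end{proof}

\begin{rmr}[Where the number three comes from]
For a ppav the case $j=g$ of $(\square)$ forces $s_i<(g!)^{1/g}$, so
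for large $g$ the criterion cannot reach a fixed multiple of $\gT$
below $e$. If all the $s_i$ are equal, our estimates reach only the
multiples above $2\sqrt e\approx3.30$. To get below $3$ we used the
fact that a minimal center has smaller multiplicity while the deficit
is still large.
\end{rmr}

%
\section{Seshadri constants, finite schemes, and gonality}
%
\begin{ntt}\label{Nlast}
In this section $(A,L)$ is a good polarized abelian variety of
dimension $g$, and we set $k:=e^{g/50}$ and $s:=\lceil g/12\rceil$.
Note that
\[
  \frac1{50}+\frac{13}{12}\log\frac{13}{12}+\frac1{12}\log12<0.32,
  \qquad\frac12-\frac{\sqrt e}{10}>0.33.
\]
By Stirling's formula and Theorem \ref{Tmain} we may assume that $g$
is so large that $3L$ separates $k$ points, $10L$ separates
$e^{0.33g}$ points, and
\[
  k\binom{g+s-1}{g}+1\leq e^{0.33g}.
\]
The binomial coefficient here is the length of $\cO_A/\fm_x^s$.
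\end{ntt}

\subsection*{Seshadri constants and smoothable schemes}
\begin{lma}\label{Lbase}
Let $\fa\subset\cO_A$ be an ideal sheaf of finite colength
$\ell\leq k\binom{g+s-1}{g}$. Then the sections of
$\cO_A(10L)\otimes\fa$ have finitely many common zeros.
\end{lma}
\begin{proof}
These sections form a subspace of codimension at most $\ell$ in
$H^0(A,10L)$. Since $10L$ separates $\ell+1$ points, they cannot have
$\ell+1$ common zeros.
\end{proof}

\begin{cor}\label{Csesh}
Let $Z\subset A$ be any set of at most $e^{g/50}$ points. Then every
curve $C\subset A$ satisfies
\[
  L\cdot C\geq\frac g{120}\sum_{x\in Z}\mult_xC.
\]
That is, the Seshadri constant of $L$ at $Z$ is at least $g/120$.
\end{cor}
\begin{proof}
By Lemma \ref{Lbase}, applied to $\fa=I_Z^s$, there is a divisor in
$|10L|$ which does not contain $C$ and has multiplicity at least $s$
at every point of $Z$. Intersecting it with $C$ we get
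$10L\cdot C\geq s\sum\mult_xC$.
\end{proof}

\begin{rmr}
For a ppav the Seshadri constant at a single point is at most
$(g!)^{1/g}\sim g/e$. So the Seshadri constant changes by at most a
bounded factor when one point is replaced by exponentially many,
however they are placed.
\end{rmr}

\begin{cor}\label{Csmoothable}
Let $Z\subset A$ be a finite subscheme of length at most $e^{g/50}$
which is a flat limit of reduced subschemes, and let $M$ be a line
bundle such that $M-121L$ is nef. Then $H^0(A,M)\to H^0(Z,M|_Z)$ is
surjective.
\end{cor}
\begin{proof}
Choose a smooth pointed curve $(T,0)$ and a subscheme
$\cZ\subset A\times T$, finite and flat over $T$ and \'etale over
$T\sm\{0\}$, whose fiber over $0$ is $Z$. Let $\cZ'$ be the
scheme-theoretic closure in $A\times T$ of the subscheme defined by
$I_\cZ^s$ over $T\sm\{0\}$. It is flat over $T$, so the ideal
$\fa\subset\cO_A$ of its fiber over $0$ has colength at most
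$k\binom{g+s-1}{g}$.

Set $c:=g/s\leq12$. Over $T\sm\{0\}$ the scheme $\cZ$ is smooth of
codimension $g$, so there we have
$\cJ(I_{\cZ'}^c)=\cJ(I_\cZ^g)=I_\cZ$. Since $\cZ$ is flat over $T$,
the inclusion $\cJ(I_{\cZ'}^c)\subset I_\cZ$ holds on all of
$A\times T$. The restriction theorem now gives
$\cJ(\fa^c)\subset I_Z$.

Let $\fb\subset\fa$ be the base ideal of the sections of
$\cO_A(10L)\otimes\fa$. By Lemma \ref{Lbase} the ideal
$\cJ(\fb^c)\subset I_Z$ defines a finite scheme $Y$ containing $Z$.
The class $M-10cL$ is ample, so by Nadel vanishing $H^0(A,M)$ surjects
onto $H^0(Y,M|_Y)$, and hence onto $H^0(Z,M|_Z)$.
\end{proof}

\subsection*{Gonality}
\begin{dsc}
The gonality of a singular curve is that of its normalization. The
covering gonality of a variety is the least gonality of the general
member of a family of curves covering it; see \cite{BDELU}.
\end{dsc}

\begin{cor}\label{Cgon}
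Every curve $C\subset A$ of geometric genus $h\geq3L\cdot C$ has
gonality greater than $e^{g/50}$.
\end{cor}
\begin{proof}
Let $\nu:\tilde C\to A$ be the normalization, and assume that
$\pi:\tilde C\to\BP^1$ has degree $d\leq k$. We have $d\geq2$, since
$A$ contains no rational curve. A general fiber of $\pi$ maps to $d$
distinct points of $A$, and $3L$ separates them. So the rank $d$
bundle $\pi_*\nu^*\cO_A(3L)$ is generically generated by its sections,
and is therefore a sum of line bundles of non-negative degree. Its
Euler characteristic $3L\cdot C+1-h$ is then at least $d$, which gives
$h<3L\cdot C$.
\end{proof}

\begin{cor}\label{Ccovgon}
Let $X\subset A$ be a smooth subvariety of positive dimension which is
the complete intersection of divisors $D_1,\ldots,D_r$, and assume
that $\sum D_i-3L$ is nef. Then the covering gonality of $X$ is
greater than $e^{g/50}$. In particular this holds for every smooth
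divisor in $|m\gT|$, $m\geq3$, on a ppav in $\cU_g$.
\end{cor}
\begin{proof}
We follow the proof of \cite{BDELU}, Theorem 1.10. By adjunction and
Theorem \ref{Tmain}, the bundle $K_X$ separates $k$ points. Cutting
down the base of a covering family of curves, we may assume that its
total space is generically finite over $X$. Let $\nu:\tilde C\to X$ be
the normalization of a general member. By the ramification formula
$K_{\tilde C}-\nu^*K_X$ is effective. If $\tilde C$ had a map of
degree at most $k$ to $\BP^1$, a general fiber of this map would
therefore impose independent conditions on $H^0(K_{\tilde C})$. By
Riemann--Roch such a divisor does not move, a contradiction.
\end{proof}

\begin{rmr}\label{Rlimits}
The assumption on the genus in Corollary \ref{Cgon} is essential to
our argument. Multiplication by a large integer on a simple abelian
variety increases the degree of a curve without increasing its
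geometric genus, and the corollary says nothing about curves whose
degree is large compared with their genus. We also make no claim about
finite schemes which are not smoothable, and we have not computed the
constant $g_0$.
\end{rmr}

\begin{exm}
For a ppav $(B,\gT)$ denote by $k(B)$ the largest integer such that
$3\gT$ separates $k(B)$ points. We always have
$2\leq k(B)\leq h^0(3\gT)=3^g$.

If $(B,\gT)$ has an elliptic factor, that factor is embedded as a
plane cubic and has trisecant lines, so $k(B)=2$. If $B$ is the
Jacobian of a curve $C$, then $3\gT$ has degree $3g$ on the
Abel--Jacobi curve. Its restriction has $2g+1$ independent sections,
so $k(B)\leq2g+1$. On the other hand, for large $g$ Theorem
\ref{Tmain} gives
\[
  \lfloor e^{g/50}\rfloor\leq k(B)\leq3^g
  \qquad\text{for all }(B,\gT)\in\cU_g.
\]
Thus $k(B)$ is constant on products with an elliptic curve, at most
linear in $g$ on Jacobians, and exponential in $g$ on a dense open
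subset of $\cA_g$.
\end{exm}

\end{document}
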